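# Character varieties of two-bridge knots: generic irreducibility, connectedness, and good reduction at 2

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the non-abelian $\mathrm{SL}_2(\mathbb C)$ character variety is irreducible for almost all two-bridge knots, ordered by determinant. Hence the AJ conjecture holds for almost all two-bridge knots. For every hyperbolic two-bridge knot, we prove that this variety is connected and that each of its singular points is non-integral at every prime above 2. In particular, every intersection of components detects an essential surface, which answers a question of Chu.

## 1. Introduction

Up to mirror image, every two-bridge knot is $K=K(\alpha)$, where $\alpha=q/p$ with $p,q$ odd, coprime and $0<q<p$. Its determinant is $p$, and it is hyperbolic exactly when $q>1$. Let $X(K)$ be the Zariski closure of the set of irreducible $\mathrm{SL}_2(\mathbb C)$ characters of the knot group. It is a plane curve with coordinates $x=\operatorname{tr}m_1$ and $y=\operatorname{tr}m_1m_2^{-1}$, where $m_1,m_2$ are the standard meridian generators. We study how many components $X(K)$ has and how they meet.

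**Previous results.** The curve is irreducible for hyperbolic twist knots [Bu], and more generally for hyperbolic double twist knots $J(k,l)$ with $k\ne l$ [MPvL]. When $p$ is prime it is irreducible over $\mathbb Q$, and over $\mathbb C$ under further hypotheses [LT, Appendix; PP]. These families have density zero. On the other hand, symmetries [Oh] and epimorphisms of knot groups [ORS] give infinitely many reducible examples.

Chu [Chu] proved that for the knots $J(2n,2n)$ the intersection points of components are algebraic non-integral. She asked when this happens for other two-bridge knots, when it happens at the prime 2, and which slopes are detected. Bailly-Hall, Chu, Dovgodko, Ganguly, Kang and Sun [B+] proved non-integrality, and computed the slope, for intersections with the component coming from an Ohtsuki–Riley–Sakuma epimorphism onto the trefoil group.

**New results.**

**Theorem A.** *Among two-bridge knots of determinant at most $N$, the proportion for which $X(K)$ is irreducible over $\mathbb C$ tends to $1$ as $N\to\infty$.*

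So for almost every two-bridge knot the canonical component contains all irreducible characters.

The AJ conjecture [Ga] says that the recurrence polynomial of the colored Jones function specializes to the $A$-polynomial. Building on [Le, LT], Lê and Zhang proved it for every two-bridge knot with $X(K)$ irreducible over $\mathbb Q$, and hence for prime $p$ [LZ, §1]. Their criterion and Theorem A give:

**Corollary.** *The AJ conjecture holds for a proportion $1-o(1)$ of the two-bridge knots of determinant at most $N$.*

The next two theorems cover all the reducible cases.

**Theorem B.** *For every two-bridge knot, the affine curve $X(K)/(x\sim -x)$, in the coordinates $(x^2,y)$, has smooth reduction modulo $2$. At every singular point of $X(K)$, and in particular at every intersection of two components, $x$ is non-integral at every prime above $2$. Every such point detects an essential surface.*

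Proposition 3.3 identifies the slope of this surface in terms of the character.

**Theorem C.** *If $K$ is a hyperbolic two-bridge knot, then $X(K)$ is connected.*

Thus, whenever $X(K)$ is reducible and $K$ is hyperbolic, every component contains an intersection point to which Theorem B applies.

We do not classify the knots with reducible $X(K)$, and we do not address Chu's question beyond two-bridge knots.

**Method.** Theorem B comes from a differential identity in characteristic 2. For Theorems A and C, we arrange the branches of the curve at infinity in a tree. The intersection number of two complementary parts of the curve is then a sum of squares over this tree. Positivity gives Theorem C. An upper bound for the same sum, combined with the Galois action on the branches, shows that all components of a typical curve have large degree. A congruence at the dihedral characters then shows that there is only one.

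## 2. Markoff polynomials and dihedral characters

The Farey graph has vertex set $\mathbb Q\cup\{\infty\}$. Put $\Delta(a/b,c/d)=|ad-bc|$. Two vertices are adjacent when $\Delta=1$. There is a unique map $T$ from the vertices to $\mathbb Z[w,z]$ with $T(\infty)=0$, $T(0)=w$, $T(1)=z$ and
$$T(s)+T(s')=T(r)T(r'),\qquad T(s)T(s')=T(r)^2+T(r')^2-\kappa \tag{1}$$
whenever $rr's$ and $rr's'$ are the two triangles on an edge $rr'$. Here $\kappa=w^2+z^2$. Put $W=w^2$ and $Z=z^2$. We use the following facts from Chesebro [Che, §§3–7].

* Each $T(r)$ is even or odd in each variable, and $T(\alpha)=zF(W,Z)$ with $F\in\mathbb Z[W,Z]$.
* Under the substitution $W=2+y-x^2$, $Z=2-y$, the irreducible characters of $K$ are the zeros of $F$ with $WZ\neq0$. Note that $\kappa=4-x^2$.
* Let $U,V\in \mathrm{SL}_2$ satisfy $\operatorname{tr}U=w$, $\operatorname{tr}V=z$ and $\operatorname{tr}U^{-1}V=0$. Then $T(\alpha)$ is the trace of the Christoffel word of length $p$, whose $k$th letter is $V$ if $\lfloor k\alpha\rfloor>\lfloor (k-1)\alpha\rfloor$ and is $U$ otherwise.
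* The closed curve of slope $r$ on the bridge sphere has trace $\pm(T(r)^2-2)$.

By induction from (1), the top-degree form of $T(q/p)$ is $w^{p-q}z^q$ for every rational $q/p\in[0,1]$. Hence every factor $G$ of $F$ has a monomial as its top form. So $G(\kappa-Z,Z)$ has degree $\deg G$ in $Z$, with constant leading coefficient. For $G=F$ this coefficient is $\pm1$.

Define $f_b\in\mathbb Z[t]$ by $f_b(\xi+\xi^{-1})=(\xi^b-\xi^{-b})/(\xi-\xi^{-1})$. It is even or odd, has $b-1$ simple roots, and is coprime to $f_{b+1}$. At its roots, $f_{b-1}=\pm1$. If $\nu_0,\nu_1,\dots$ are consecutive neighbors of $r$, then (1) gives
$$T(\nu_b)=f_b(T(r))\,T(\nu_1)-f_{b-1}(T(r))\,T(\nu_0). \tag{2}$$

Put $e_k=(-1)^{\lfloor kq/p\rfloor}$ and
$$E(t)=\sum_{k=1}^{p-1}k\,e_k\,t^k .$$

**Lemma 2.1.** *Write $w=\lambda+\mu$, $z=i(\lambda-\mu)$ and $\eta=\lambda\mu-1=(\kappa-4)/4$. Then*
$$i^{-q}T(\alpha)=\lambda^p-\mu^p+\eta\,\Pi(\lambda,\mu),$$
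*where $\Pi\in\mathbb Z[\lambda,\mu]$ and $\Pi(\lambda,\lambda^{-1})\equiv-2q\lambda^pE(\lambda^{-2}) \pmod p$.*

*Proof.* Take $U=\begin{pmatrix}\lambda&\eta\\1&\mu\end{pmatrix}$ and $V=U\Lambda$, with $\Lambda=\operatorname{diag}(i,-i)$. The Christoffel word equals $U_0\cdots U_{p-1}\Lambda^q$, where $U_k$ is $U$ with its off-diagonal entries multiplied by $e_k$. Expanding the trace gives the stated form, with
$$\Pi(\lambda,\lambda^{-1})=\sum_{0\le j<k<p}e_je_k\big(\lambda^{p-2(k-j)}-\lambda^{2(k-j)-p}\big)=\sum_{h=1}^{p-1}\lambda^{p-2h}\sum_{j=0}^{p-1}e_je_{j+h}.$$
The second equality uses $e_{j+p}=-e_j$.

We have $e_je_{j+h}=-e_h$ exactly when $(jq\bmod p)+(hq\bmod p)\ge p$. This happens for $(hq\bmod p)$ values of $j$. So the inner sum is $e_h\,(p-2(hq\bmod p))\equiv-2qhe_h \pmod p$. ∎

On the line $x=0$ we have $\eta=0$ and $y=\lambda^2+\lambda^{-2}$. We recover the classical formula
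$$F|_{x=0}=\pm\prod_{d\mid p,\ d>1}\Psi_d(y), \tag{3}$$
where $\Psi_d$ is the minimal polynomial of $2\cos(2\pi/d)$. The roots of $\Psi_d$ are the *dihedral points of order $d$*.

The roots of (3) are simple and different from $\pm2$. So $F$ is squarefree and prime to $WZ$, the curve $X(K)$ is $\{F=0\}$, and it is smooth along $x=0$.

The components of $X(K)$ correspond bijectively to the irreducible factors of $F$ in $\overline{\mathbb Q}[W,Z]$. Indeed, if one factor gave two components, they would be exchanged by $x\mapsto-x$ and so would meet on $x=0$.

For a $\mathbb Q$-irreducible factor $G$ of $F$, say that $d$ *belongs to* $G$ if $\Psi_d$ divides $G|_{x=0}$. Each divisor $d>1$ of $p$ belongs to exactly one such factor, and
$$\deg G=\tfrac12\sum_{d\text{ belongs to }G}\varphi(d). \tag{4}$$

**Lemma 2.2.** *Let $\ell$ be a prime not dividing $d>1$. If two divisors of $p$ of the form $d\ell^e$ belong to different $\mathbb Q$-irreducible factors, then the cyclotomic polynomial $\Phi_d$ divides $E$ in $\mathbb F_\ell[t]$.*

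*Proof.* By Gauss's lemma we may factor $F$ over $\mathbb Z$. Let $\zeta\in\overline{\mathbb F}_\ell$ be a primitive $d$th root of unity, and consider a point with $\lambda^{-2}=\zeta$ and $\mu=\lambda^{-1}$.

Modulo $\ell$, each $\Psi_{d\ell^e}$ is a power of $\Psi_d$. So both factors vanish at this point, and the differential of $T(\alpha)$ vanishes there. Since $\ell\mid p$, Lemma 2.1 shows that this differential is $-2q\,i^q\lambda^pE(\zeta)\,d\eta$. Thus $E(\zeta)=0$. ∎

## 3. Reduction modulo 2

Reduction modulo 2 was used by Riley [Ri] to show that the parabolic polynomial has simple roots. The following identity applies to the whole curve.

**Proposition 3.1.** *Let $D=W^2\partial_W+Z^2\partial_Z$. There is $\psi\in\mathbb F_2[W,Z]$ such that $D(\psi F)=F^2+1$ in $\mathbb F_2[W,Z]$.*

*Proof.* Take $U=\begin{pmatrix}w&-1\\1&0\end{pmatrix}$ and $V=\begin{pmatrix}z&i\\i&0\end{pmatrix}$. Modulo $1+i$ they become the symmetric matrices $A(w)$ and $A(z)$, where $A(u)=\begin{pmatrix}u&1\\1&0\end{pmatrix}$.

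Replacing $\lfloor k\alpha\rfloor$ by $\lfloor k\alpha+\frac12\rfloor=\lfloor(kq+\frac{p-1}2)/p\rfloor$ permutes the Christoffel word cyclically and makes it a palindrome. Its middle letter is $V$, because $q$ is odd.

Put $n=(p-1)/2$, and let $Q=A(u_1)\cdots A(u_n)$ be the product of the first $n$ letters, so $u_k\in\{w,z\}$. In characteristic 2,
$$T(\alpha)=\operatorname{tr}\big(A(z)Q^{\mathsf T}Q\big)=z\,(Q_{11}+Q_{21})^2 .$$
Put $X_k=u_k^2\in\{W,Z\}$. Squaring the entries of $Q$ shows that $F=\psi_0+\psi_1$, where
$$\psi_{n+1}=0,\qquad\psi_n=1,\qquad\psi_{k-1}=X_k\psi_k+\psi_{k+1}.$$
Summing the recurrence gives $\sum_{k=1}^nX_k\psi_k=F+1$. Multiplying it by $\psi_k$ and summing gives $\psi_0\psi_1=\sum_{k=1}^nX_k\psi_k^2$. Since $D$ kills squares and $DX_k=X_k^2$,
$$D(\psi_1F)=D(\psi_0\psi_1)=\sum_{k=1}^n X_k^2\psi_k^2=(F+1)^2. \qquad∎$$

**Proof of Theorem B.** By Proposition 3.1, the polynomials $F,F_W,F_Z$ have no common zero in characteristic 2. This is the first assertion.

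A singular point of $X(K)$ is algebraic and has $x\neq0$, so $F=F_W=F_Z=0$ there. Suppose $x$ were integral at a prime above 2. Since $F(\kappa-Z,Z)$ is monic in $Z$ up to sign, $Z$ and $W$ would be integral too. Their reductions would give a common zero in characteristic 2, which is impossible.

Thus, at any such prime, a meridian acts without fixed points on the Bruhat–Tits tree. By [CS] the action has a non-empty dual essential surface. ∎

To identify the surface, consider a point $(w,z)$ over any non-archimedean field, with $|\kappa|=R^2>1$. Call a vertex $r$ *small* if $|T(r)|\le1$, and *large* otherwise. A *minimal path* is a sequence of distinct vertices in which two vertices are adjacent exactly when they are consecutive. The next lemma is a non-archimedean form of an argument of Bowditch [Bo].

**Lemma 3.2.** *If two vertices of a triangle are small, the third has $|T|=R$. The small vertices span a forest. If a rational $\alpha\in(0,1)$ is small, it is joined to $\infty$ by a unique minimal path of small vertices. This path uses only vertices of triangles crossed by the geodesic from $\infty$ to $\alpha$.*

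*Proof.* The first claim follows from (1). It implies the second, since every cycle of length greater than three in the Farey graph has a chord.

Suppose the geodesic from $\infty$ to $\alpha$ crosses an edge with two large ends, and take the first such edge. The vertex behind it is small. By (1), $|T|$ at the vertex ahead is the product of its values at the two ends. By induction the same holds at every later edge, so $\alpha$ is large.

Hence, if $\alpha$ is small, every crossed edge has a small end. These ends connect $\infty$ to $\alpha$. ∎

**Proposition 3.3.** *At a singular point of $X(K)$, fix a prime above 2, and let $\gamma$ be the path of Lemma 3.2. Every dual essential surface is carried by the Hatcher–Thurston branched surface of $\gamma$. Its slope is therefore the one computed from $\gamma$ in [HT, Proposition 2].*

*Proof.* By [HT, Theorem 1], the surface is carried by the branched surface of some edge path $\gamma'$ from $\infty$ to $\alpha$ without backtracking. For each interior vertex $r$ of $\gamma'$, some level sphere meets the surface only in arcs of slope $r$.

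The closed curve of slope $r$ on that sphere misses the surface, so it fixes a vertex of the tree. Its trace $\pm(T(r)^2-2)$ is therefore integral. Thus $\gamma'$ lies in the forest of small vertices, and $\gamma'=\gamma$. ∎

## 4. A tree of discs at infinity

In this section $\alpha=q/p$ may be any rational in $(0,1)$. Write $\alpha=[0;a_1,\dots,a_s]$ with $a_s\ge2$. Let $r_k=q_k/p_k$ be the convergents, with $r_{-1}=\infty$ and $r_0=0$. Put
$$S=2+a_1+\dots+a_s .$$
The path in Lemma 3.2 has at most $S$ vertices.

The *turning number* $b\ge2$ of a minimal path at an interior vertex is the number of triangles between its two edges there.

**Lemma 4.1.** *On minimal paths from $\infty$ to $\alpha$, a vertex has at most two possible successors, and these are consecutive neighbors of it. The turning number at $r_{k-1}$ is $a_k$, $a_k+1$ or $a_k+2$. At a vertex that is not a convergent it is at most $3$.*

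*Proof.* Send the vertex $r$ to $\infty$ by some $g\in \mathrm{PGL}_2(\mathbb Z)$. Since Farey edges separate and the path has no chords, the successor is sent to $\lfloor g\alpha\rfloor$ or $\lceil g\alpha\rceil$. Likewise the predecessor is sent to $\lfloor g\infty\rfloor$ or $\lceil g\infty\rceil$.

For $r=r_{k-1}$ we can arrange that $g\alpha=[a_k;a_{k+1},\dots]$ and $g\infty=-p_{k-2}/p_{k-1}\in[-1,0]$. If $r$ has denominator $h$ and is not a convergent, Legendre's theorem gives $|g\alpha-g\infty|=1/(h^2|\alpha-r|)\le2$. ∎

Let $\mathbb K$ be the algebraic closure of $\overline{\mathbb Q}((\varepsilon))$, with $|\varepsilon|=1/R<1$. In §§4–6, logarithms are to base $R$. We work on the conic
$$w^2+z^2=\kappa=\varepsilon^{-2}.$$
The coordinate $v=\varepsilon(w+iz)$ identifies it with $\mathbb K^*$. If $H\in\overline{\mathbb Q}[w,z]$ has degree $e$ and a monomial top form, then on the conic
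$$H=c\,(\varepsilon v)^{-e}\prod_{k=1}^{2e}(v-v_k),\qquad c\in\overline{\mathbb Q}^*,\quad v_k\ne0 . \tag{5}$$
Let $\mathcal O=\overline{\mathbb Q}[t][[\varepsilon]]$. Its elements can be evaluated at any $t\in\mathbb K$ with $|t|\le1$.

**Lemma 4.2.** *Let $\rho_0=\infty,\rho_1,\dots,\rho_k$, with $k\geq1$, be an initial segment of a minimal path to $\alpha$, with turning numbers $b_1,\dots,b_{k-1}$. The set of points where all the $\rho_l$ are small is a disjoint union of $2\prod_{l<k}(b_l-1)$ subsets, called discs of level $k$. They are indexed by a sign and by the residues $\tau_l$ of $T(\rho_l)$ for $0<l<k$, where $\tau_l$ ranges over the roots of $f_{b_l}$.*

*Each disc is parametrized bijectively by $t=T(\rho_k)$, $|t|\le1$. In this parameter $w,z\in\mathcal O[1/\varepsilon]$ and $T(\rho_{k-1})\in\mathcal O$, and*
$$|v(t)-v(t')|=R^{-k}|t-t'| . \tag{6}$$

*Proof.* We have $\rho_1\in\{0,1\}$. For $\rho_1=0$ the two discs are $w=t$, $z=\pm\varepsilon^{-1}\sqrt{1-\varepsilon^2t^2}$. For $\rho_1=1$, exchange $w$ and $z$. Formula (6) holds, and on these four discs $v$ has the distinct residues $\pm i,\pm1$.

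For the inductive step, number the neighbors of $\rho_k$ so that $\nu_0=\rho_{k-1}$ and $\nu_b=\rho_{k+1}$. By (1), $\varepsilon T(\nu_1)\in\mathcal O[1/\varepsilon]$ satisfies a monic quadratic over $\mathcal O$ that reduces to $X^2-1$. So it lies in $\pm1+\varepsilon\mathcal O$. By (2),
$$\varepsilon T(\rho_{k+1})\in\pm f_b(t)+\varepsilon\mathcal O .$$
Hence $\rho_{k+1}$ is small exactly when $t=\tau+\varepsilon u$ for a root $\tau$ of $f_b$ and some $|u|\le1$. There
$$T(\rho_{k+1})=\pm f_b'(\tau)u+\text{const}+O(\varepsilon).$$
As $f_b'(\tau)\ne0$, this is an invertible change of variable in $\overline{\mathbb Q}[u][[\varepsilon]]$, and it is an isometry of $\{|u|\le1\}$. ∎

Consider the discs of all initial segments together. By Lemma 4.1 and the coprimality of $f_b$ and $f_{b+1}$, distinct children of a disc have distinct residues of $t$. So the discs form four rooted trees under inclusion.

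The *leaves* are the discs whose last vertex is $\alpha$. Each leaf contains exactly one zero of $T(\alpha)$. This zero is simple and has coordinates in $\overline{\mathbb Q}((\varepsilon))$. By Lemma 3.2 every zero lies in a leaf, so we may speak of *the path of a zero*. The leaves recover Ohtsuki's description of the ideal points [Oh]. We will also need the distances between them.

For zeros $P,P'$, let $c(P,P')$ be the number of discs containing both. Then $c(P,P)\le S$, and (6) gives
$$|v(P)|=1,\qquad \log|v(P)-v(P')|=-c(P,P')\quad (P\ne P'),\qquad\log\Big|\frac{dT(\alpha)}{dv}(P)\Big|=c(P,P). \tag{7}$$

**Lemma 4.3.** *A disc with last vertex $r_k\neq\alpha$ contains at most $Sp/p_{k+1}$ zeros of $T(\alpha)$.*

*Proof.* By (5) there are $2p$ zeros. So the sum of $\prod(b_l-1)$ over all minimal paths from $\infty$ to $\alpha$ equals $p$. By $\mathrm{PGL}_2(\mathbb Z)$-invariance, the same sum over minimal paths from $r_k$ to $\alpha$ equals $\Delta(r_k,\alpha)\le p/p_{k+1}$. The turning number at $r_k$ contributes one further factor, which is at most $S$. ∎

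## 5. An intersection formula

Return to odd $p$ and $q$. Let $F=GH$ in $\overline{\mathbb Q}[W,Z]$, with $G$ non-constant. Let $\Omega$ and $C$ be the zero sets of $F$ and $G$ on the conic. Then $|\Omega|=2p-2$ and $M:=|C|=4\deg G$.

The set $C$ is Galois-stable over $\overline{\mathbb Q}(\kappa)$, and its coordinates are integral over $\overline{\mathbb Q}[\kappa]$. So for $A\in\overline{\mathbb Q}[w,z]$, the norm $\prod_{P\in C}A(P)$ is a polynomial in $\kappa$. Therefore
$$\sum_{P\in C}\log|A(P)|\ge0\qquad\text{if $A$ has no zero on $C$.} \tag{8}$$

Put $\theta=M/|\Omega|$, and let $u=\mathbf 1_C-\theta$, a function on $\Omega$. For a disc $B$ put
$$u(B)=|B\cap C|-\theta\,|B\cap\Omega|.$$

**Proposition 5.1.** *The number $I=\sum_{P\in C}\log|H(P)|$ satisfies*
$$I=\sum_{B\text{ not a leaf}}u(B)^2+\sum_{P\in\Omega}\big(1-\log|z(P)|\big)\,u(P)^2\ \le\ MS .$$
*Every term of both sums is non-negative.*

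*Proof.* Define $c'(P,P')=c(P,P')$ for $P\ne P'$, and $c'(P,P)=c(P,P)-\log|z(P)|$. Since $T(\alpha)=zF$, (7) gives $\log|dF/dv\,(P)|=c'(P,P)$ on $\Omega$. Computing the same derivative from (5) gives
$$\sum_{P'\in\Omega}c'(P,P')=p-1\qquad(P\in\Omega).$$
For $P\in C$, applying (5) to $H$ now gives
$$\log|H(P)|=p-1-\frac M2-\sum_{P'\in\Omega\setminus C}c(P,P')=\sum_{P'\in C}c'(P,P')-\frac M2 .$$
Sum over $C$ and use the row sums again:
$$I=\sum_{P,P'\in C}c'(P,P')-\frac{M^2}2=\sum_{P,P'\in\Omega}c'(P,P')\,u(P)u(P').$$
Now $c(P,P')=\sum_B\mathbf 1_B(P)\mathbf 1_B(P')$, and each point of $\Omega$ has its own leaf. This gives the formula. The terms are non-negative because $|v|=1$ implies $|z|\le R$.

On $C$ we have $dT(\alpha)/dv=zH\,dG/dv$. Also $v\,dG/dv=i(z\,\partial_wG-w\,\partial_zG)$ is a polynomial in $w,z$. Applying (8) to $z\,v\,dG/dv$ gives $I\le\sum_{P\in C}c(P,P)\le MS$. ∎

**Proof of Theorem C.** Suppose $X(K)$ is disconnected. Then $F=GH$, where $G$ and $H$ are non-constant and have no common zero. So $H$ is invertible modulo $G$, its norm is constant, and $I=0$.

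Since $q>1$, the top form of $F$ is divisible by $Z$. Hence $F(\kappa,0)$ has degree less than $(p-1)/2$. Up to sign, $F(\kappa,0)$ is the product of the $(p-1)/2$ roots $Z$ of $F(\kappa-Z,Z)$. So some $P\in\Omega$ has $|z(P)|<R$.

As $0<\theta<1$, we have $u(P)\neq0$. Proposition 5.1 gives $I>0$, a contradiction. ∎

## 6. A condition that forces every factor to be large

**Proposition 6.1.** *Let $j,J$ be positive integers and let $L\ge100$, with $2J<j\le s-3$ and $JL>6S$. Suppose that*

1. *$(a_{j-2},\dots,a_{j+2})=(20,20,a,21,20)$;*
2. *each $b\in\{a,a+1,a+2\}$ has a prime factor $L_b\ge L$ that does not divide $a_k(a_k+1)(a_k+2)$ for any $k\ne j$.*

*Then every $\mathbb Q$-irreducible factor $G$ of $F$ has $\deg G>p_{j-2J}/(4S)$.*

*Proof.* We use the notation of §5. By irreducibility, an element of $\mathbb Q[W,Z]$ that vanishes at one point of $C$ vanishes on all of $C$. The same holds for any polynomial whose square lies in $\mathbb Q[W,Z]$. Let $M_k$ be the number of points of $C$ whose path avoids $r_{k-1}$.

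*Step 1: $M_k\le M/\lfloor a_k/2\rfloor$ for $|k-j|\le2$.*

Let $\nu_0=r_{k-2},\nu_1,\dots,\nu_{a_k}=r_k$ be the consecutive neighbors of $r_{k-1}$. If the path of $P$ contains $r_{k-1}$, then $|T(\nu_l)|\le R$ at $P$ for all $l$, by Lemma 3.2 and (1).

Otherwise the path contains every $\nu_l$, because Farey edges separate. Then $|T(r_{k-1})|=R$. Iterating the relation $T(\nu_l)=(T(\nu_{l-1})+T(\nu_{l+1}))/T(r_{k-1})$ gives
$$\log|T(\nu_l)|\le-\min(l,a_k-l).$$

At a point of $C$, the map $T$ cannot vanish at two adjacent vertices. If it did, (1) would give two zeros on every triangle, so $wz=0$, whereas $G$ is prime to $WZ$.

So, with $m=\lfloor a_k/2\rfloor$, one of $T(\nu_{m-1})$ and $T(\nu_m)$ has no zero on $C$. Applying (8) to it gives $(M-M_k)-(m-1)M_k\ge0$, as claimed.

*Step 2: put $r=r_{j-1}$ and $g=\prod_{b=a}^{a+2}f_{b/L_b}$. Then $g(T(r))$ has no zero on $C$.*

Each $M_k$ in Step 1 is at most $M/10$. So some $P_0\in C$ has a path through all of $r_{j-3},\dots,r_{j+1}$. These vertices are consecutive on the path. Its turning numbers at $r_{j-2},r,r_j$ are therefore $20,a,21$.

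Suppose $g(T(r))$ has a zero on $C$. Then it vanishes at $P_0$. So the value of $T(r)$ at $P_0$ lies in $\overline{\mathbb Q}$ and equals its own residue, which is a root of $f_a$. By (2), $T(r_j)=\pm T(r_{j-2})$ at $P_0$. Taking residues gives a common root of $f_{20}$ and $f_{21}$, which is impossible.

*Step 3: at least half the points of $C$ lie in large clusters.*

Call $P\in C$ *good* if its path contains $r$ and the residue $\tau$ of $T(r)$ is not a root of $g$. The quantity $\log|g(T(r))|$ equals $0$ at good points, equals $\deg g$ at points whose path avoids $r$, and is at most $-1$ at the remaining points. By (8), the number of remaining points is at most
$$M_j\deg g\le\frac{M}{\lfloor a/2\rfloor}\cdot\frac{3(a+2)}L\le\frac{7M}L .$$
So at least $M/2$ points are good.

Let $P$ be good, with turning number $b$ at $r$. Then $\tau=\xi+\xi^{-1}$ with $\xi^{2b}=1$ and $\xi^{2b/L_b}\ne1$. So $L_b$ divides the order of $\xi$.

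Consider the automorphisms of $\overline{\mathbb Q}$ that fix all roots of unity of order prime to $L_b$. They act on $C$ through the coefficients of Laurent series, preserving the path and the sign in Lemma 4.2. By Lemma 4.1 and hypothesis 2, they fix the residues at all other vertices of the path of $P$. They move $\tau$ through at least $(L-1)/2$ values.

Hence every disc containing $P$ whose last vertex precedes $r$ contains at least $(L-1)/2$ points of $C$.

*Step 4: conclusion.*

For $k=j-2,j-4,\dots,j-2J$, the edge $r_{k-1}r_k$ separates $\infty$ from $r$. These $J$ edges are disjoint. So each good point lies in at least $J$ discs whose last vertex precedes $r$ and is an end of one of them. Let $\mathcal B$ be the set of all discs obtained in this way. Then
$$\sum_{B\in\mathcal B}|B\cap C|\ge JM/2.$$

Suppose that $M\le p_{j-2J}/S$. Since $\theta\le M/p$, Lemma 4.3 gives $\theta|B\cap\Omega|\le1$ for $B\in\mathcal B$. By Step 3,
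$$u(B)^2\ge(|B\cap C|-1)^2\ge\tfrac L3\,|B\cap C| .$$
Thus $I\ge JLM/6>MS$, contradicting Proposition 5.1. So $4\deg G=M>p_{j-2J}/S$. ∎

**Proposition 6.2.** *For all but $o(N^2)$ pairs $(p,q)$ with $p\le N$, every $\mathbb Q$-irreducible factor of $F$ has degree at least $N^{0.999}$.*

*Proof.* Logarithms are now natural. We first consider the continued fraction of a uniformly random real $\omega\in(0,1)$. We use two classical facts [Kh]:

* Given the earlier partial quotients, the probability that $a_k=a$ lies between $1/(3a^2)$ and $2/a^2$.
* Almost surely $(\log p_k)/k\to\beta=\pi^2/(12\log2)$ (Lévy's theorem).

Put
$$\delta=10^{-4},\qquad n=(\log N)/\beta,\qquad Y=n^{0.995},\qquad L=Y^{0.51},\qquad J=\lfloor\delta n\rfloor.$$
By Mertens' theorem, the proportion of integers in $[Y,2Y]$ with a prime factor at least $L$ tends to $\log(1/0.51)>0.673$. Let $\mathcal A$ be the set of $a\in[Y,2Y]$ for which $a$, $a+1$ and $a+2$ all have such a factor. A union bound gives $|\mathcal A|\ge Y/100$ for large $N$.

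Each of the following events has probability tending to 1.

(i) *$p_{\lfloor(1-5\delta)n\rfloor}\ge N^{1-6\delta}$ and $p_{\lceil(1-\delta)n\rceil+3}\le N^{1-\delta/2}$.* This follows from Lévy's theorem.

(ii) *$2+\sum_{k\le3\log N}a_k\le n^{1.1}$.* The probability that some term exceeds $n^2$ is $O(1/n)$. The sum of the terms truncated at $n^2$ has mean $O(n\log n)$, so Markov's inequality applies.

(iii) *Some $j\in[(1-2\delta)n,(1-\delta)n]$ satisfies hypothesis 1 of Proposition 6.1 with $a\in\mathcal A$.* This range contains $\gg n$ disjoint blocks of five indices. Given the earlier ones, each block succeeds with probability $\gg1/Y$, and $n/Y\to\infty$.

(iv) *There are no distinct $j,k\le3\log N$ with $a_j\in\mathcal A$ such that a prime at least $L$ divides both $a_j(a_j+1)(a_j+2)$ and $a_k(a_k+1)(a_k+2)$.* For a given $a_j$ there are three such primes. So the probability of failure is $O(n^2Y^{-1}L^{-2})=O(n^{-0.009})$.

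We now pass to rationals. Each $\alpha$ with $p\le N$ is an endpoint of an open interval of length $1/(2N^2)$ whose points have expansions beginning with $a_1,\dots,a_s$. These intervals are disjoint. So, for all but $o(N^2)$ fractions, the interval contains a point $\omega$ satisfying (i)–(iv). We may also assume that $p>N^{1-\delta/2}$.

We have $s\le3\log N$, and (i) gives $s>j+3$. By (ii), $JL>6S$ for large $N$. So Proposition 6.1 applies, and
$$\deg G>\frac{N^{1-6\delta}}{4n^{1.1}}\ge N^{0.999}. \qquad∎$$

## 7. The dihedral congruence is rare

**Proposition 7.1.** *For each odd $p$, all but $O(p^{0.85})$ values of $q$ have the following property. If $d\mid p$, $d\ge p^{0.99}$, and $\ell$ is a prime dividing $p/d$, then $\Phi_d$ does not divide $E$ in $\mathbb F_\ell[t]$.*

*Proof.* We may assume that $p$ is large. For each such $d$ put
$$\Theta_d(t)=\frac{t^p-1}{t^d-1}\prod_{\ell'\mid d,\ \ell'\text{ prime}}\big(1-t^{d/\ell'}\big).$$
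Then $t^p-1$ divides $\Theta_d\Phi_d$. The subset sums of the numbers $d/\ell'$ are distinct modulo $d$. So modulo $t^p-1$,
$$\Theta_d=\sum_{\sigma\in\Sigma_d}\pm t^\sigma,$$
where $0\in\Sigma_d\subset\mathbb Z/p$ and $|\Sigma_d|\le p^{0.02}$ by the divisor bound. The set $\Sigma_d$ does not depend on $q$.

Let $\|k\|$ be the distance from $k$ to $p\mathbb Z$. For $k\not\equiv0 \pmod p$, at most $2X$ units $q$ modulo $p$ satisfy $\|qk\|\le X$. So, after discarding $O(p^{0.85})$ values of $q$, we have:

* $\|qh\|>p^{1/2}$ for $1\le h\le p^{0.35}$;
* $\|q\sigma\|>p^{0.7}$ for every $d$ as above and every non-zero $\sigma\in\Sigma_d$.

Let $\chi(k)=(-1)^{(k\bmod p)}$. As $p$ and $q$ are odd, $e_k=\chi(k)\chi(qk)$ for $0\le k<p$. So the coefficients of $E$ are the values of the function
$$\phi:\mathbb Z/p\to\mathbb F_\ell,\qquad\phi(k)=k\,\chi(k)\chi(qk).$$
Suppose that $\Phi_d$ divides $E$ modulo $\ell$. Then $\Theta_dE\equiv0$ modulo $t^p-1$. That is,
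$$\sum_{\sigma\in\Sigma_d}\pm\,\phi(k-\sigma)=0\qquad\text{for all }k, \tag{9}$$
with signs depending only on $\sigma$.

By Dirichlet's theorem there is $1\le h_0\le p^{1/3}$ with $\|qh_0\|\le p^{2/3}$. Put $h=\ell h_0\le p^{0.35}$, and let $g\equiv qh \pmod p$ have least absolute value. Then $p^{1/2}<|g|\le p^{0.68}$. The function
$$\phi^*(k)=\phi(k+h)-(-1)^{h+g}\phi(k)$$
also satisfies (9).

We have $\chi(k+h)=(-1)^h\chi(k)$ except on a set $\mathcal U$ of $h$ residues. We have $\chi(qk+g)=(-1)^g\chi(qk)$ except on a set $\mathcal V$ for which $q\mathcal V$ consists of $|g|$ consecutive residues. Since $\ell\mid h$, the function $\phi^*$ vanishes outside $\mathcal U\cup\mathcal V$ and equals $\pm2k$ on $\mathcal V\setminus\mathcal U$.

At least $|g|/2$ elements of $\mathcal V$ are prime to $\ell$, while $|\mathcal U+\Sigma_d|\le p^{0.37}$. Choose $k\in\mathcal V\setminus(\mathcal U+\Sigma_d)$ prime to $\ell$. For non-zero $\sigma\in\Sigma_d$ we have $k-\sigma\notin\mathcal U$. We also have $k-\sigma\notin\mathcal V$, because $\|q\sigma\|>|g|$.

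So (9) for $\phi^*$ reads $\pm2k=0$ in $\mathbb F_\ell$. This is a contradiction, since $\ell$ is odd. ∎

## 8. Proof of Theorem A

There are $\gg N^2$ pairs $(p,q)$ with $p\le N$, and each knot, up to mirror image, comes from one or two of them. So we may discard $o(N^2)$ pairs. We discard:

* the exceptions to Propositions 6.2 and 7.1;
* the pairs for which $p$ is a prime power;
* the pairs for which $p$ is divisible by a prime power $\ell^f>N^{0.002}$ with $f\ge2$.

The last set has size $o(N^2)$ because $\sum_\ell\sum_{f\ge2}\ell^{-f}$ converges.

*Irreducibility over $\mathbb Q$.* Let $G$ be a $\mathbb Q$-irreducible factor of $F$, and let $d_1$ be the largest divisor of $p$ belonging to $G$. By Proposition 6.2, formula (4) and the divisor bound, $d_1\ge N^{0.998}$.

Suppose that $d_1\neq p$. Choose a prime $\ell\mid p/d_1$, and write $d_1=d\ell^e$ with $\ell\nmid d$. Since $\ell^{e+1}\mid p$, we have $\ell^e\le N^{0.002}$. Thus $d\ge p^{0.99}$.

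By maximality of $d_1$, the divisors $d\ell^e$ and $d\ell^{e+1}$ belong to different factors. Lemma 2.2 then contradicts Proposition 7.1. So $p$ belongs to every $\mathbb Q$-irreducible factor of $F$. Since it belongs to only one, $F$ is irreducible over $\mathbb Q$.

*Irreducibility over $\mathbb C$.* The irreducible factors of $F$ over $\overline{\mathbb Q}$ are now Galois conjugate. Let $G$ be one of them, and let $\ell_1\neq\ell_2$ be primes dividing $p$.

By conjugacy, $G$ vanishes at some dihedral point of order $\ell_1$. By (3), it is the only factor that vanishes there. So $G$ is fixed, up to a scalar, by $\operatorname{Gal}(\overline{\mathbb Q}/\mathbb Q(\zeta_{\ell_1}))$. The same holds for $\ell_2$.

These two groups generate $\operatorname{Gal}(\overline{\mathbb Q}/\mathbb Q)$. So $G$ is the only factor, and $X(K)$ is irreducible. ∎

## References

[B+] I. Bailly-Hall, M. Chu, K. Dovgodko, A. Ganguly, J. Kang, J. Sun, *Two-bridge knot epimorphisms and intersections in the character variety*, arXiv:2610.23731.

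[Bo] B. Bowditch, *Markoff triples and quasifuchsian groups*, Proc. London Math. Soc. 77 (1998).

[Bu] G. Burde, *SU(2)-representation spaces for two-bridge knot groups*, Math. Ann. 288 (1990).

[Che] E. Chesebro, *Farey recursion and the character varieties for 2-bridge knots*, Contemp. Math. 760 (2020); arXiv:1902.01968.

[Chu] M. Chu, *Detecting essential surfaces as intersections in the character variety*, Algebr. Geom. Topol. 17 (2017).

[CS] M. Culler, P. Shalen, *Varieties of group representations and splittings of 3-manifolds*, Ann. of Math. 117 (1983).

[Ga] S. Garoufalidis, *On the characteristic and deformation varieties of a knot*, Geom. Topol. Monogr. 7 (2004).

[HT] A. Hatcher, W. Thurston, *Incompressible surfaces in 2-bridge knot complements*, Invent. Math. 79 (1985).

[Kh] A. Ya. Khinchin, *Continued Fractions*, University of Chicago Press, 1964.

[Le] T. T. Q. Lê, *The colored Jones polynomial and the A-polynomial of knots*, Adv. Math. 207 (2006).

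[LT] T. T. Q. Lê, A. T. Tran, *On the AJ conjecture for knots* (appendix with V. Q. Huynh), Indiana Univ. Math. J. 64 (2015).

[LZ] T. T. Q. Lê, X. Zhang, *Character varieties, A-polynomials and the AJ conjecture*, Algebr. Geom. Topol. 17 (2017), 157–188.

[MPvL] M. Macasieb, K. Petersen, R. van Luijk, *On character varieties of two-bridge knot groups*, Proc. London Math. Soc. 103 (2011).

[Oh] T. Ohtsuki, *Ideal points and incompressible surfaces in two-bridge knot complements*, J. Math. Soc. Japan 46 (1994).

[ORS] T. Ohtsuki, R. Riley, M. Sakuma, *Epimorphisms between 2-bridge link groups*, Geom. Topol. Monogr. 14 (2008).

[PP] L. Paoluzzi, J. Porti, *Examples of character varieties in characteristic p and ramification*, arXiv:1905.07196.

[Ri] R. Riley, *Parabolic representations of knot groups, I*, Proc. London Math. Soc. 24 (1972).
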